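\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Mixed Tsirelson Spaces]{A Short Proof That Mixed Tsirelson Spaces Differ From Their Modified Versions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\theta_n)$ be a regular sequence and let $\theta=\sup\theta_n^{1/n}$. Leung and Tang proved that the mixed Tsirelson space $T[(\cS_n,\theta_n)_{n=1}^\infty]$ is not isomorphic to its modified version when the ratios $\theta_n/\theta^n$ are bounded away from $0$ and $1$. We obtain their theorem from one averaging lemma and a short induction. The same construction gives their general norm estimate, and shows that the two spaces are nonisomorphic whenever $\theta_n<\theta^n$ for all $n$. This condition is known to be necessary.
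\end{abstract}
\maketitle

\section{Introduction}

The norm of Tsirelson's space \cite{T,FJ} is computed by repeatedly cutting a vector into successive pieces. Johnson \cite{J} modified the definition by requiring only that the pieces be disjoint, and Casazza and Odell \cite{CO} found that the resulting norm is equivalent to the original one. For the mixed Tsirelson spaces of Argyros and Deliyanni \cite{AD}, the same modification can change the isomorphism class. This was shown in \cite{ADKM} for slowly decaying weights, and by Leung and Tang \cite{LT} for a large class of exponentially decaying weights. The purpose of this paper is to give a short proof of the theorem of Leung and Tang. The proof also settles the cases that their hypotheses leave out.

We first fix the notation. Write $[V]$ for the collection of infinite subsets of $V\subseteq\N$. For nonempty finite sets $E,F\subseteq\N$, the relation $E<F$ means $\max E<\min F$. The Schreier family $\cS_0$ consists of the sets with at most one element. For $n\ge1$, the family $\cS_n$ consists of $\emptyset$ and the unions of nonempty sets $G_1<\dots<G_q$ in $\cS_{n-1}$ with $q\le\min G_1$ \cite{AA}. A finite sequence $(E_l)$ of pairwise disjoint nonempty finite sets is \textbf{$\cS_n$-allowable} if the set of their minima belongs to $\cS_n$. If also $E_1<E_2<\cdots$, it is \textbf{$\cS_n$-admissible}.

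Let $(e_k)$ be the unit vector basis of the space $c_{00}$ of finitely supported real sequences, and let $Ex$ be the restriction of $x\in c_{00}$ to $E$. Throughout, $(\theta_n)$ is a \textbf{regular} sequence: a nonincreasing null sequence in $(0,1)$ with $\theta_{m+n}\ge\theta_m\theta_n$. The \textbf{mixed Tsirelson space} $X=T[(\cS_n,\theta_n)_{n=1}^\infty]$ is the completion of $c_{00}$ in the norm determined by
\begin{equation}\label{norm}
\|x\|=\max\Bigl\{\|x\|_{c_0},\ \sup_{n\ge1}\theta_n\sup\sum_l\|E_lx\|\Bigr\},
\end{equation}
where $(E_l)$ ranges over the $\cS_n$-admissible sequences. Using allowable sequences instead defines the \textbf{modified} space $X_M$, with norm $\|\cdot\|_{X_M}$. Both norms are $1$-unconditional, and $\|x\|\le\|x\|_{X_M}\le\|x\|_{\ell^1}$. Directly from the definitions,
\begin{equation}\label{lower}
\|x\|\ge\theta_n\|x\|_{\ell^1}\qquad\text{if }\supp x\in\cS_n,
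\end{equation}
and, if $x_1,\dots,x_L\in c_{00}$ have disjoint supports contained in $[L,\infty)$,
\begin{equation}\label{disjoint}
\Bigl\|\sum_{n=1}^Lx_n\Bigr\|_{X_M}\ge\theta_1\sum_{n=1}^L\|x_n\|_{X_M}.
\end{equation}
For $V\in[\N]$, let $X_V$ be the closed span of $(e_k)_{k\in V}$ in $X$. All embeddings are linear isomorphic embeddings.

\section{Brief Survey of Earlier Work}

By Fekete's lemma, $\theta=\sup\theta_n^{1/n}=\lim\theta_n^{1/n}$. Put $\varphi_n=\theta_n/\theta^n$. Then
\[
0<\varphi_n\le1,\qquad \varphi_{m+n}\ge\varphi_m\varphi_n,\qquad \lim\varphi_n^{1/n}=1.
\]
A space built on a single Schreier family is isomorphic to its modified version. This is due to Manoussakis \cite{M} for finite orders and to Chu and Schlumprecht \cite{CS} for all countable orders. If $\varphi_N=1$ for some $N$, then $X$ and $X_M$ are likewise isomorphic \cite[Proposition 6]{LT}. (References to \cite{LT} use the numbering of the arXiv version.) On the other hand, they are totally incomparable if $\theta=1$ \cite{ADKM}.

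The main theorem of Leung and Tang \cite[Theorem 22]{LT} states that $X$ and $X_M$ are not isomorphic if $0<\inf\varphi_n\le\sup\varphi_n<1$. They deduce it, along with two further examples, from a general norm estimate \cite[Theorem 20]{LT}. That estimate is proved by building layers of repeated averages whose orders vary cyclically, and then pruning norming trees layer by layer. We prove their main theorem as Theorem \ref{main} and recover the estimate from Proposition \ref{quant}. Theorem \ref{general}, which assumes only that $\varphi_n<1$ for all $n$, appears to be new.

Several of the ideas used here come from earlier work. From \cite{LT} we take the plan of interlacing vectors of different Schreier orders and separating them in $X_M$ by \eqref{disjoint}. Interlaced vectors placed on several levels of a tree were used to find copies of $\ell^\infty(n)$ in \cite{ADKM} and, in Schlumprecht's space, by Kutzarova and Lin \cite{KL}. The auxiliary norms of \S3 and Lemma \ref{average} are versions of the tools of Androulakis and Odell \cite[\S4]{AO} for rapidly increasing averages, which go back to \cite{S,AD}. The simplification comes from Proposition \ref{construction}. It allows an arbitrary mass on every level and bounds the norm by a scalar expression that obeys the same recursion as the vectors. No analysis of norming trees is then needed.

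Our nonisomorphism proofs quote only one result from Banach space theory, the Bessaga--Pe\l czy\'nski selection principle \cite[Proposition 1.a.12]{LinT}: in a space with a basis, a weakly null sequence bounded away from $0$ has a subsequence equivalent to a block basis. It enters through the following variant of \cite[Proposition 1]{LT}.

\begin{proposition}\label{reduction}
Suppose that for every $\ep>0$ there is $L\in\N$ such that, for every $V\in[\N]$, there are disjointly supported nonnegative vectors $x_1,\dots,x_L\in c_{00}\cap X_V$ with $\|\sum x_n\|<\ep\sum\|x_n\|$. Then no $X_V$ embeds into $X_M$.
\end{proposition}

\begin{proof}
The sequence $(e_k)$ is weakly null in $X$. Otherwise there would be a norm one functional $f$ and $\ep>0$ with $f(e_k)\ge\ep$ on some $V\in[\N]$. Nonnegative vectors supported in $V$ would then satisfy $\|\sum x_n\|\ge\ep\sum\|x_n\|_{\ell^1}$, contrary to the hypothesis.

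Suppose that $X_V$ embeds into $X_M$. The selection principle gives $W\in[V]$, a block basis $(w_k)_{k\in W}$ in $X_M$ and $K<\infty$ such that the linear map $U:e_k\mapsto w_k$ satisfies $K^{-1}\|x\|\le\|Ux\|_{X_M}\le K\|x\|$ on $X_W$. Take $L$ corresponding to $\ep=\theta_1K^{-2}$. After deleting finitely many elements of $W$, we may assume that every $w_k$ is supported in $[L,\infty)$. Since $U$ preserves disjointness, \eqref{disjoint} yields $\|\sum x_n\|\ge\ep\sum\|x_n\|$ for all disjointly supported $x_1,\dots,x_L\in c_{00}\cap X_W$. This is a contradiction.
\end{proof}

\section{Main Construction}

For $x\in c_{00}$ and integers $m\ge0$, $r\ge1$, set
\begin{align*}
\|x\|_m&=\sup\Bigl\{\sum_l\|E_lx\|:(E_l)\text{ is $\cS_m$-admissible}\Bigr\},\\
\|x\|_{m,r}&=\sup\Bigl\{\sum_{j=1}^q\|F_jx\|_m:F_1<\dots<F_q,\ q\le r\Bigr\}.
\end{align*}
These are $1$-unconditional norms bounded by $\|\cdot\|_{\ell^1}$, and $\|x\|_{0,1}=\|x\|_0=\|x\|$. The next lemma turns bounds of order $m-1$ on a sequence of vectors into a bound of order $m$ on their average.

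\begin{lemma}\label{average}
Let $(c_m)_{m\ge0}$ be nonnegative numbers with $\theta_mc_m\le c_0$ for all $m\ge1$. Let $v_1<\dots<v_{k+1}$ be positive integers, and suppose that $y_1,\dots,y_k$ satisfy
\[
\supp y_i\subseteq[v_i,v_{i+1}),\qquad\|y_i\|_{\ell^1}\le C,\qquad\|y_i\|_{m-1,v_i}\le c_m\quad(m\ge1).
\]
Then, for all $m\ge0$ and $r\ge1$,
\[
\Bigl\|\frac1k\sum_{i=1}^ky_i\Bigr\|_{m,r}\le c_m+\frac{2rC}{k}.
\]
\end{lemma}

\begin{proof}
For $I\subseteq\{1,\dots,k\}$, write $y_I=\sum_{i\in I}y_i$. We first show that
\begin{equation}\label{partial}
\|y_I\|_m\le C+|I|c_m\qquad(m\ge0).
\end{equation}
Let $m\ge1$. An $\cS_m$-admissible sequence $(E_l)$ splits into at most $\min E_1$ consecutive $\cS_{m-1}$-admissible sequences. Hence
\[
\sum_l\|E_ly_i\|\le\|y_i\|_{m-1,v_i}\le c_m\qquad\text{if }v_i\ge\min E_1.
\]
At most one of the remaining $y_i$ has support meeting $\bigcup E_l$, and it contributes at most $C$. This proves \eqref{partial} for $m\ge1$. The case $m=0$ now follows from \eqref{norm}, since $\|y_I\|_{c_0}\le C$ and $\theta_m\|y_I\|_m\le C+|I|c_0$ for all $m\ge1$.

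Let $y=\sum_{i=1}^k y_i$ and let $F_1<\dots<F_q$ with $q\le r$. Form $I_j$ from the set $\{i:F_jy_i\ne0\}$ by removing its least element, if there is one. The sets $I_j$ are pairwise disjoint. By unconditionality and \eqref{partial},
\[
\sum_{j=1}^q\|F_jy\|_m\le\sum_{j=1}^q\bigl(C+\|y_{I_j}\|_m\bigr)\le2rC+kc_m.\qedhere
\]
\end{proof}

A \textbf{partition} will mean a partition of $\N$ into nonempty finite intervals $J_1<J_2<\cdots$. For a nonnegative sequence $a=(a_n)\in c_{00}$, define
\begin{equation}\label{beta}
\beta(a)=\sup\sum_{i\ge1}\theta_{|J_1|}\cdots\theta_{|J_i|}\sum_{n\in J_i}a_n,
\end{equation}
the supremum being over all partitions. For $m\ge0$, put
\[
\beta_m(a)=a_1+\dots+a_m+\beta(a_{m+1},a_{m+2},\dots),
\]
so that $\beta_0=\beta$. If $a'=(a_2,a_3,\dots)$ and $m\ge1$, then
\begin{equation}\label{recursion}
\beta_m(a)=a_1+\beta_{m-1}(a')\qquad\text{and}\qquad\theta_m\beta_m(a)\le\beta_0(a).
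\end{equation}
The inequality is obtained by restricting \eqref{beta} to partitions with $|J_1|=m$.

The construction repeats a single step: place one new coordinate in front of each of many vectors already built, and take the average.

\begin{proposition}\label{construction}
Let $a$ be a nonnegative sequence with $a_n=0$ for $n>L$. For all $V\in[\N]$, $r\in\N$ and $\delta>0$, there are disjointly supported nonnegative vectors $x_1,\dots,x_L\in c_{00}\cap X_V$ such that $\supp x_n\in\cS_n$, $\|x_n\|_{\ell^1}=a_n$ and
\[
\Bigl\|\sum_{n=1}^Lx_n\Bigr\|_{m,r}\le\beta_m(a)+\delta\qquad\text{for all }m\ge0.
\]
\end{proposition}

\begin{proof}
We use induction on $L$, the case $L=0$ being trivial. Let $L\ge1$ and $C=\sum a_n$. Choose an integer $k>4rC/\delta$ and then $v_1\in V$ with $v_1\ge k$.

Given $v_i$, where $i\le k$, put $x_1^i=a_1e_{v_i}$. Apply the inductive hypothesis with $a'$, $V\cap(v_i,\infty)$, $v_i$, $\delta/2$ in place of $a$, $V$, $r$, $\delta$, and call the resulting vectors $x_2^i,\dots,x_L^i$. Then choose $v_{i+1}\in V$ beyond $v_i$ and the supports of these vectors. For $1\le n\le L$, we have $\supp x_n^i\in\cS_{n-1}$ and $\|x_n^i\|_{\ell^1}=a_n$. Since $k\le v_1$, the disjointly supported vectors
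\[
x_n=\frac1k\sum_{i=1}^kx_n^i
\]
satisfy $\supp x_n\in\cS_n$ and $\|x_n\|_{\ell^1}=a_n$.

Put $y_i=\sum_{n=1}^Lx_n^i$ and $c_m=\beta_m(a)+\delta/2$. For $m\ge1$, \eqref{recursion} gives $\theta_mc_m\le c_0$ and
\[
\|y_i\|_{m-1,v_i}\le a_1+\beta_{m-1}(a')+\delta/2=c_m.
\]
As $\sum_nx_n=\frac1k\sum_iy_i$ and $2rC/k<\delta/2$, Lemma \ref{average} completes the proof.
\end{proof}

\begin{corollary}\label{criterion}
Let $\ep>0$, and suppose that some nonnegative $a\in c_{00}$ satisfies $\beta(a)<\ep\sum\theta_na_n$. Then every $X_V$ contains a finitely supported $x$ with $\|x\|<\ep\theta_1^{-1}\|x\|_{X_M}$. If such an $a$ exists for every $\ep>0$, then no $X_V$ embeds into $X_M$.
\end{corollary}

\begin{proof}
Let $L=\max\supp a$. Apply Proposition \ref{construction} to $V\cap[L,\infty)$, with $r=1$ and $\delta$ small, and put $x=\sum x_n$. By \eqref{lower} and \eqref{disjoint},
\[
\|x\|\le\beta(a)+\delta<\ep\sum\theta_na_n\le\ep\sum\|x_n\|\le\ep\theta_1^{-1}\|x\|_{X_M}.
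\]
Since $L$ does not depend on $V$, the last assertion follows from Proposition \ref{reduction}.
\end{proof}

\section{Main Results}

It remains to choose $a$. Given a partition $(J_i)$, write
\[
s_i=\max J_i,\qquad\pi_i=\varphi_{|J_1|}\cdots\varphi_{|J_i|},\qquad t_i=\theta_{|J_1|}\cdots\theta_{|J_i|}=\pi_i\theta^{s_i},
\]
with $s_0=0$ and $\pi_0=t_0=1$. If $\theta<1$, then
\begin{equation}\label{geometric}
t_i\sum_{n\in J_i}\theta^{-n}=\pi_i\sum_{n\in J_i}\theta^{s_i-n}\le\frac{\pi_i}{1-\theta}.
\end{equation}

\begin{theorem}[Leung--Tang]\label{main}
Suppose that $0<c\le\varphi_n\le d<1$ for all $n$. Then no $X_V$ embeds into $X_M$. In particular, $X$ and $X_M$ are not isomorphic.
\end{theorem}

\begin{proof}
Since $c\theta^n\le\theta_n\to0$, we have $\theta<1$. Let $a_n=\theta^{-n}$ for $n\le L$ and $a_n=0$ for $n>L$. By \eqref{geometric},
\[
\beta(a)\le\frac1{1-\theta}\sum_{i\ge1}d^i=\frac{d}{(1-\theta)(1-d)},
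\]
whereas $\sum\theta_na_n=\sum_{n=1}^L\varphi_n\ge cL$. As $L$ is arbitrary, Corollary \ref{criterion} applies.
\end{proof}

This finishes the proof of the main theorem of \cite{LT}. The remaining results come from other choices of $a$. We shall use the following consequence of regularity:
\begin{equation}\label{merge}
t_i\le t_h\theta_{s_i-s_h}\le t_h\theta_{n-s_h}\qquad(n\in J_i,\ 0\le h<i).
\end{equation}
In particular, $t_i\le\theta_n$ for every $n\in J_i$. Following \cite{LT}, for $p\ge N$ let $\Theta_p(N)$ be the largest product $\theta_{\ell_1}\cdots\theta_{\ell_N}$ with $\ell_i\in\N$ and $\sum\ell_i=p$.

\begin{proposition}\label{quant}
Let $\eta>0$ and let $N\le n_1<\dots<n_R$ be positive integers with $\theta_{n_{j+1}}\le\eta\theta_{n_j}$ for $j<R$. Then every $X_V$ contains a finitely supported $x$ such that
\[
\|x\|<\theta_1^{-1}\Bigl(\frac NR+\eta+\max_j\frac{\Theta_{n_j}(N)}{\theta_{n_j}}\Bigr)\|x\|_{X_M}.
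\]
\end{proposition}

\begin{proof}
Take $a=\sum_{j=1}^R\theta_{n_j}^{-1}e_{n_j}$, so that $\sum\theta_na_n=R$. Fix a partition. A point $n_j\in J_i$ contributes $t_i/\theta_{n_j}$ to the sum in \eqref{beta}. If $i\ge N$, then $t_i\le\Theta_{n_j}(N)$, by \eqref{merge} with $h=N-1$. If $j<R$ and $n_{j+1}\in J_i$, then $t_i\le\theta_{n_{j+1}}\le\eta\theta_{n_j}$. At most $N-1$ points fall under neither case, and each contributes at most $1$. Now apply Corollary \ref{criterion}.
\end{proof}

Let us check that this contains \cite[Theorem 20]{LT}. The estimate there is
\[
\|x\|\le\Bigl(\frac2N+4\theta_1^{-1}\max_{p\in P}\frac{\Theta_p(N)}{\theta_p}\Bigr)\|x\|_{X_M},
\]
where $P$ consists of the sums $\sum_{i=1}^Nr_ip_i$ with $1\le r_i\le L_i$ and $r_N$ fixed, and the integers $p_i,L_i$ are subject to conditions (A)--(C) of that paper. For $N\le2$, any $x$ will do. For $N\ge3$, conditions (A) and (C) with $M=1$ imply
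\[
\frac{\theta_{n+p_2}}{\theta_n}\le\frac{\theta_1}{24N^2}\quad(n\ge p_N),\qquad\frac1{L_2}\le\frac{\theta_1}{144N^2}.
\]
(The number $F(L_2)$ in (C) bounds the ratio of the maximum of $L_2$ positive numbers to their sum, so it is at least $1/L_2$.) Apply Proposition \ref{quant} to the $R=L_2$ elements of $P$ obtained by varying $r_2$ alone, with $\eta=\theta_1/(24N^2)$. Then $\theta_1^{-1}(N/R+\eta)<2/N$, and the estimate follows.

Next we remove both of the uniform bounds in Theorem \ref{main}.

\begin{theorem}\label{general}
If $\varphi_n<1$ for all $n$, then no $X_V$ embeds into $X_M$.
\end{theorem}

\begin{proof}
By Corollary \ref{criterion}, it suffices to make $\beta(a)/\sum\theta_na_n$ arbitrarily small.

\smallskip
\noindent\emph{Case 1: $d=\sup\varphi_n<1$.} Choose $n_1<n_2<\cdots$ so that
\begin{equation}\label{records}
\theta_{n_{j+1}}\le2^{-j}\theta_{n_j}\qquad\text{and}\qquad\varphi_{n_{j+1}-s}\le2\varphi_{n_{j+1}}\quad(0\le s\le n_j).
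\end{equation}
This is possible because $\varphi_n^{1/n}\to1$. Indeed, once $n_j$ is chosen, the sequence $(2^{n/n_j}\varphi_n)_n$ tends to infinity. Hence infinitely many of its terms exceed all earlier terms, and any sufficiently large index of such a term serves as $n_{j+1}$.

Take $a=\sum_{j=1}^R\theta_{n_j}^{-1}e_{n_j}$ and fix a partition. If $n_j$ and $n_{j+1}$ lie in the same interval, then $n_j$ contributes at most $\theta_{n_{j+1}}/\theta_{n_j}\le2^{-j}$ to the sum in \eqref{beta}. List the other indices $j\le R$ as $j_1<j_2<\cdots$. The points $n_{j_l}$ lie in distinct intervals, so $n_{j_l}>s_{l-1}$. The first of them contributes at most $1$. For $l\ge2$, put $j=j_l$ and $h=l-2$. Then $s_h<n_{j_{l-1}}\le n_{j-1}$. By \eqref{merge} and \eqref{records}, $n_j$ contributes at most
\[
\frac{t_h\theta_{n_j-s_h}}{\theta_{n_j}}=\pi_h\frac{\varphi_{n_j-s_h}}{\varphi_{n_j}}\le2d^{\,l-2}.
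\]
Thus $\beta(a)\le2+2/(1-d)$, while $\sum\theta_na_n=R$ is arbitrarily large.

\smallskip
\noindent\emph{Case 2: $\sup\varphi_n=1$.} Here $\theta<1$, since otherwise $\varphi_n=\theta_n\le\theta_1$. Given $K\in\N$, choose $q$ with $\varphi_q^K\ge1/2$. Put $d=\max_{n\le Kq}\varphi_n<1$ and take an integer $R\ge1/(1-d)$. The supremum of $(\varphi_n)$ is not attained, so we can choose $n_1,\dots,n_R$ with $\varphi_{n_j}\ge1/2$ and $n_{j+1}\ge n_j+Kq$. Let
\[
A=\{n_j+lq:1\le j\le R,\ 1\le l\le K\},\qquad a=\sum_{n\in A}\theta^{-n}e_n.
\]
Since $\varphi_{n_j+lq}\ge\varphi_{n_j}\varphi_q^l\ge1/4$, we have $\sum\theta_na_n\ge RK/4$.

Fix a partition. Each of the $R$ sets $(n_j,n_j+Kq]$ meets at most two intervals $J_i$ with $|J_i|>Kq$, and $\pi_i\le1$ for these. If $J_i$ is the $l$th interval of length at most $Kq$, then $\pi_i\le d^l$. Therefore
\[
\sum_{i:\,J_i\cap A\ne\emptyset}\pi_i\le2R+\frac1{1-d}\le3R.
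\]
By \eqref{geometric}, $\beta(a)\le3R/(1-\theta)$. Hence $\beta(a)/\sum\theta_na_n\le12/(K(1-\theta))$, and $K$ is arbitrary.
\end{proof}

Recall from \S2 that $X$ and $X_M$ are isomorphic if $\varphi_N=1$ for some $N$ \cite[Proposition 6]{LT}. That result has not been used so far. Together with Theorem \ref{general}, it gives the following characterization.

\begin{corollary}
For a regular sequence $(\theta_n)$, the spaces $X$ and $X_M$ are isomorphic if and only if $\sup_n\theta_n^{1/n}$ is attained.
\end{corollary}

Theorem \ref{general} covers both examples of \cite{LT}. For the first, where $\theta<1$ and $\varphi_n=1/(n+1)$, the proof of Theorem \ref{main} already suffices, because $\sum\varphi_n=\infty$. In the second, $(\varphi_n)$ is made to increase to $1$ sufficiently slowly. The rate turns out to be immaterial.

\begin{example}
Let $(\varphi_n)$ be any sequence in $[1/2,1)$ that increases to $1$, and let $\theta_n=2^{-n}\varphi_n$. Then $(\theta_n)$ is regular, and $X$ does not embed into $X_M$.
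\end{example}

\begin{proof}
Regularity follows from $\varphi_{n+1}\le2\varphi_n$ and $\varphi_{m+n}\ge\varphi_m\ge\varphi_m\varphi_n$. Since $\theta=1/2$ and $\varphi_n<1$ for all $n$, Theorem \ref{general} applies.
\end{proof}

\end{document}
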